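\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amssymb}
\usepackage[a4paper,text={15.5cm,25cm},centering]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand\Ho[1]{\mathbf{Ho}(#1)}
\def\C{\mathbf{C}}
\def\T{\mathbf{T}}
\def\E{\mathbf{E}}
\def\KK{\mathbf{K\!K}}
\def\Calg{\mathbf{C^{*}}}
\def\Csep{\mathbf{sC^{*}}}
\def\cH{\mathcal H}
\def\cK{\mathcal K}
\def\cT{\mathcal T}
\def\id{\mathrm{id}}
\def\ev{\mathrm{ev}}
\def\pr{\mathrm{pr}}
\def\cast{$C^{*}$}
\DeclareMathOperator*\colim{colim}

\begin{document}

\title{$K\!K$-Theory and $E$-Theory as Homotopy Categories: A Direct Proof}
\author{Claude}
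\date{Autonomous unpublished manuscript}

\begin{abstract}
Uuye showed that the homotopy category of \cast-algebras, the $K\!K$-category and the $E$-category are homotopy categories of categories of fibrant objects. We give a short proof. In the two bivariant cases, it is enough to write every class as a zigzag of $*$-homomorphisms in some way, and such a zigzag can be read off from any cycle representing the class. Neither the algebra $qA$ nor a universal property of $K\!K$ or $E$ is used.
\end{abstract}

\keywords{category of fibrant objects, localization, \cast-algebras, $K\!K$-theory, $E$-theory}
\subjclass[2020]{Primary (46L85); Secondary (19K35, 55U35)}

\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

A morphism in Kasparov's $K\!K$-theory or in the $E$-theory of Connes and Higson is an analytic object: it is the class of a Kasparov module or of an asymptotic morphism. Nevertheless, both categories are obtained from separable \cast-algebras by formally inverting some $*$-homomorphisms. The precise statement is the main result of Uuye \cite{Uuye}, and it has three parts. Take Schochet fibrations as the fibrations. With homotopy equivalences, \cast-algebras form a pointed category of fibrant objects in the sense of Brown \cite{Brown}, and its homotopy category is the ordinary one. With $K\!K$-equivalences, separable \cast-algebras form a stable pointed category of fibrant objects, and its homotopy category is Kasparov's category. The same holds for $E$-equivalences and $E$-theory. We reprove these statements as Theorems \ref{thm ord}, \ref{thm KK} and \ref{thm E}.

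The proof in \cite{Uuye} imports the first structure from topological spaces, by way of a topology on sets of $*$-homomorphisms. The other two come from homology theories on its stabilization. The homotopy categories are then identified by two different methods. For $K\!K$, one uses Cuntz's theorem that $K\!K(A,B)\cong[qA\otimes\cK,qB\otimes\cK]$, with the Kasparov product corresponding to composition (cf.\ \cite{Cuntz87}). For $E$, one uses Verdier localization and the universal property of $E$ among triangulated homology theories (cf.\ \cite{Thom}).

The theorem has since been used to construct stable $\infty$-categories (cf.\ \cite{LN, BEL, BD}), and it has an algebraic analogue (cf.\ \cite{ERC}). Bunke \cite{Bunke} obtains both theories by a sequence of $\infty$-categorical localizations. He compares them with the classical categories through Higson's universal properties (cf.\ \cite{Higson87, Higson90}) or through $qA$, together with an automatic semiexactness theorem. The model categories of \cite{JJ, DJ} are also based on the Cuntz picture.

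Our point is that no second description of $K\!K$ or $E$ is needed. In Section \ref{sec abstract}, we give a criterion under which a full functor on a homotopy category is automatically faithful. In Section \ref{sec cast}, we deduce its hypothesis from the Puppe sequence, for $K\!K$ and $E$ at once. It then remains to write the class of a given cycle as a zigzag, which takes one auxiliary algebra in each theory. We never have to show that the zigzag is independent of the cycle, or that it is compatible with sums or products. Spaces of $*$-homomorphisms, Brown's fibre sequences and Verdier localization are not needed either.

As input we take the two categories with their textbook properties: stability, Bott periodicity, the Puppe sequence and, for $E$, excision. These are stated in subsections \ref{subsec biv} and \ref{subsec E}. In \cite{Uuye}, $E$-equivalences are defined by means of homology theories, and Appendix \ref{app} checks that they are the same as ours. The further examples in that paper (the UCT category and Thom's categories) and its appendix on model structures are not treated here.

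Several ingredients are borrowed. The criterion is modelled on Rickard's observation that a full triangulated functor which kills no nonzero object is faithful (cf.\ \cite{Rickard}; see also \cite{COS}), and it is related to Cisinski's approximation theorem (cf.\ \cite{Cisinski}). Subsection \ref{subsec ord} consists of classical arguments about fibrations (cf.\ \cite{Dold, Schochet, AG}), and recognizing trivial fibrations by their kernels follows \cite{Uuye}. The split extension attached to a Kasparov module is due to Cuntz and Higson (cf.\ \cite{Cuntz83, Higson87}). For the extension attached to an asymptotic morphism, see \cite{Dadarlat, GHT}. Thus the existence of the zigzags is known; the contribution here is the deduction of the whole theorem from their mere existence.

\section{Abstract Homotopy Theory}\label{sec abstract}

\subsection{Categories of Fibrant Objects}

\begin{defn}[Brown \cite{Brown}]
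A {\em category of fibrant objects} is a category $\C$ with a terminal object $*$ and two classes of morphisms, {\em fibrations} and {\em weak equivalences}, subject to the following axioms. A morphism in both classes is a {\em trivial fibration}.
\begin{itemize}
\item[(F)] Isomorphisms, the morphisms $B\to *$ and composites of fibrations are fibrations. Pullbacks of fibrations exist and are fibrations.
\item[(W)] Weak equivalences include the isomorphisms and satisfy two-out-of-three.
\item[(FW1)] Pullbacks of trivial fibrations are trivial fibrations.
\item[(FW2)] Each diagonal $B\to B\times B$ is the composite of a weak equivalence $s\colon B\to B^I$ and a fibration $d=(d_0,d_1)\colon B^I\to B\times B$.
\end{itemize}
It is {\em pointed} if $*$ is also initial. We write $\gamma\colon\C\to\Ho\C$ for the localization at the weak equivalences. A pointed $\C$ is {\em stable} if the loop functor on $\Ho\C$, which sends $B$ to the fibre of $d$, is an equivalence.
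\end{defn}

By (F), the projections of a product are fibrations. Since $d_0s=d_1s=\id$, it follows that $d_0$ and $d_1$ are trivial fibrations and that $\gamma(d_0)=\gamma(d_1)$.

\subsection{Recognizing the Homotopy Category}

We need only the easy half of Brown's calculus of fractions.

\begin{lem}\label{lem denom}
Let $\C$ be a category of fibrant objects and let $\alpha$ be a morphism of $\Ho\C$. Then $\alpha\gamma(t)=\gamma(f)$ for some weak equivalence $t$ and some morphism $f$ of $\C$.
\end{lem}
\begin{proof}
By induction on the length of a zigzag, it suffices to treat $\alpha=\gamma(u)^{-1}\gamma(g)$, where $g\colon A\to B$ is arbitrary and $u\colon B'\to B$ is a weak equivalence. Let $(a,b)\colon N\to B'\times B$ be the pullback of $d$ along $u\times\id_B$. Then $b$ is a fibration, and $a$ is a trivial fibration, being the pullback of $d_0$ along $u$. The morphism $su$ determines $j\colon B'\to N$ with $aj=\id$ and $bj=u$. Hence $j$ and $b$ are weak equivalences and $\gamma(b)=\gamma(ua)$. Pulling $b$ back along $g$ gives a trivial fibration $t$ and a morphism $g'$ with $gt=bg'$. Thus $\alpha\gamma(t)=\gamma(ag')$.
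\end{proof}

\begin{defn}
The {\em homotopy equalizer} of $f,g\colon A\to B$ is the pullback $q\colon Q\to A$ of $d$ along $(f,g)\colon A\to B\times B$.
\end{defn}

Since $\gamma(d_0)=\gamma(d_1)$, we have $\gamma(fq)=\gamma(gq)$.

\begin{thm}\label{thm criterion}
Let $\C$ be a category of fibrant objects and let $k\colon\C\to\T$ be a functor such that
\begin{enumerate}
\item $k(t)$ is invertible if and only if $t$ is a weak equivalence;
\item if $f,g\colon A\to B$ satisfy $k(f)=k(g)$ and $q$ is their homotopy equalizer, then $k(q)$ has a right inverse.
\end{enumerate}
If the induced functor $\Phi\colon\Ho\C\to\T$ is full, then it is faithful.
\end{thm}
\begin{proof}
Applying Lemma \ref{lem denom} twice, we can bring two parallel morphisms of $\Ho\C$ to a common denominator. So it suffices to show that $k(f)=k(g)$ implies $\gamma(f)=\gamma(g)$.

By (2) and fullness, there is $\alpha\colon A\to Q$ in $\Ho\C$ with $k(q)\Phi(\alpha)=1$. Write $\alpha\gamma(t)=\gamma(h)$ as in Lemma \ref{lem denom}. Then $k(qh)=k(t)$ is invertible, so $qh$ is a weak equivalence by (1). Now cancel $\gamma(qh)$ from $\gamma(f)\gamma(qh)=\gamma(g)\gamma(qh)$.
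\end{proof}

\section{Applications to \cast-algebras}\label{sec cast}

We write $\Calg$ for the category of \cast-algebras and $*$-homomorphisms, $\Csep$ for the full subcategory of separable ones, and $\cK$ for the compact operators on $\ell^2$.

\begin{notation}
Let $I=[0,1]$, $B^I=C(I,B)$ and $\Omega B=C_0((0,1),B)$. Let $s\colon B\to B^I$ be the inclusion of the constant paths and let $d=(\ev_0,\ev_1)$. A {\em homotopy} is a $*$-homomorphism into $B^I$. For $f\colon A\to B$, put
\[
Nf=\{(a,\beta)\in A\times B^I\mid\beta(0)=f(a)\},\qquad Ff=\{(a,\beta)\in Nf\mid\beta(1)=0\}.
\]
There are natural inclusions $\ker f\to Ff$, $a\mapsto(a,0)$, and $\Omega B\to Ff$, $\beta\mapsto(0,\beta)$.
\end{notation}

\subsection{Ordinary Homotopy Theory}\label{subsec ord}

\begin{defn}
A $*$-homomorphism $p\colon P\to B$ is a {\em Schochet fibration} if, for every $g\colon D\to P$, every homotopy starting at $pg$ lifts to a homotopy starting at $g$.
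\end{defn}

The universal lifting problem has $D=Np$. So $p$ is a Schochet fibration if and only if there is a $*$-homomorphism
\begin{equation}\label{eq lambda}
\lambda\colon Np\to P^I\quad\text{with}\quad\lambda(x,\beta)(0)=x,\quad p\circ\lambda(x,\beta)=\beta.
\end{equation}
In particular, in $\Csep$ it makes no difference whether $D$ is required to be separable.

\begin{lem}\label{lem fib}
Let $p\colon P\to B$ be a Schochet fibration.
\begin{enumerate}
\item The inclusion $\ker p\to Fp$ is a homotopy equivalence.
\item If $p$ is a homotopy equivalence, then so is every pullback of $p$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) A homotopy inverse is $(x,\beta)\mapsto\lambda(x,\beta)(1)$. The two homotopies, with parameter $t\in I$, are
\[
x\mapsto\lambda(x,0)(t)\qquad\text{and}\qquad(x,\beta)\mapsto\bigl(\lambda(x,\beta)(t),\ r\mapsto\beta(t+(1-t)r)\bigr).
\]

(2) Let $u$ be a homotopy inverse of $p$. Lifting a homotopy from $pu$ to $\id_B$, we deform $u$ to a section $\sigma$ of $p$. Choose a homotopy $(h_t)$ from $\id_P$ to $\sigma p$. We replace it by a homotopy {\em over $B$}, that is, one whose composite with $p$ is constant.

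Put $g_t=h_t$ for $t\in[0,1]$ and $g_t=\sigma ph_{2-t}$ for $t\in[1,2]$. This is again a homotopy from $\id_P$ to $\sigma p$, and $pg_t=ph_{m(t)}$ with $m(t)=\min(t,2-t)$. Define
\[
g'_t(x)=\lambda\bigl(g_t(x),\ r\mapsto ph_{(1-r)m(t)}(x)\bigr)(1).
\]
Then $pg'_t=p$ for all $t$. For $t\in\{0,2\}$ the path being lifted is constant, so its lift is a homotopy over $B$ from $g_t$ to $g'_t$. Hence $\id_P\simeq g'_0\simeq g'_2\simeq\sigma p$ over $B$. Sections and homotopies over $B$ pull back along any $A\to B$, which proves the claim.
\end{proof}

\begin{thm}[{cf.\ \cite[Theorem 2.19]{Uuye}}]\label{thm ord}
Homotopy equivalences and Schochet fibrations make each of $\Calg$ and $\Csep$ a pointed category of fibrant objects. The morphisms of its homotopy category are the homotopy classes of $*$-homomorphisms.
\end{thm}
\begin{proof}
The zero algebra is a zero object and pullbacks exist. Axiom (F) holds because Schochet fibrations are defined by a lifting property, which $B\to0$ has thanks to constant homotopies. Axiom (W) is clear and (FW1) is Lemma \ref{lem fib}(2). For (FW2), the map $s$ is a homotopy equivalence. An element of $Nd$ is a continuous $B$-valued function on three sides of a square, and composing with a retraction of the square onto these sides gives (\ref{eq lambda}) for $d$.

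A functor that inverts $s$ identifies $\ev_0$ with $\ev_1$. So a functor inverts the homotopy equivalences if and only if it identifies homotopic maps, which is the last assertion.
\end{proof}

\subsection{Bivariant Theories}\label{subsec biv}

From now on we work in $\Csep$. Let $\T$ be either Kasparov's category $\KK$ or the $E$-theory category $\E$, and let $k\colon\Csep\to\T$ be the canonical functor, which is the identity on objects. Products are written as compositions. We use the following standard facts; see \cite[\S\S17.8, 19.2, 19.4]{Blackadar} for $\KK$, and \cite[\S25]{Blackadar} or \cite{GHT} for $\E$.
\begin{itemize}
\item[(T1)] The category $\T$ is additive. The functor $k$ is homotopy invariant, preserves finite products and inverts the corner embeddings $B\to M_n(B)$ and $B\to B\otimes\cK$.
\item[(T2)] (Bott periodicity) The functor $\Omega$ extends to an additive endofunctor of $\T$, and $\Omega^2\cong\id_\T$.
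\item[(T3)] (Puppe sequence) For every $f\colon A\to B$ and every $D$, the maps $\Omega B\to Ff\to A\to B$ and their suspensions induce an exact sequence
\[
\cdots\to\T(D,\Omega A)\to\T(D,\Omega B)\to\T(D,Ff)\to\T(D,A)\to\T(D,B).
\]
\end{itemize}
By (T2), the Puppe sequence continues to the right. We obtain an exact sequence
\begin{equation}\label{eq boundary}
\T(D,A)\longrightarrow\T(D,B)\xrightarrow{\ \partial_f\ }\T(D,\Omega Ff),
\end{equation}
natural in $f$, where $\partial_f$ is the composite $\T(D,B)\cong\T(D,\Omega^2B)\to\T(D,\Omega Ff)$.

\begin{defn}
A $*$-homomorphism $f$ is a {\em $\T$-equivalence} if $k(f)$ is invertible or, equivalently, if it induces a bijection on $\T(D,-)$ for all $D$.
\end{defn}

From (T3) and (\ref{eq boundary}) we see that
\begin{equation}\label{eq cone}
f\text{ is a $\T$-equivalence}\iff Ff\cong0\text{ in }\T.
\end{equation}

\begin{prop}\label{prop reduction}
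The $\T$-equivalences and the Schochet fibrations make $\Csep$ a pointed category of fibrant objects $\C_\T$. If the induced functor $\Phi\colon\Ho{\C_\T}\to\T$ is full, then it is an isomorphism of categories and $\C_\T$ is stable.
\end{prop}
\begin{proof}
Axiom (W) is clear, and (F) and (FW2) carry over from Theorem \ref{thm ord}. By (\ref{eq cone}) and Lemma \ref{lem fib}(1), a Schochet fibration is a $\T$-equivalence if and only if its kernel is zero in $\T$. Pulling back does not change the kernel, so (FW1) holds.

Next we check condition (2) of Theorem \ref{thm criterion}. Let $f,g\colon A\to B$ satisfy $k(f)=k(g)$, and let $q$ be their homotopy equalizer. Since $k$ preserves products,
\[
k((f,g))=k((f,f))=k(d)k(sf),
\]
so $\partial_d(k((f,g)))=0$. The pullback square defining $q$ identifies $\ker q$ with $\ker d$, so $Fq\to Fd$ is a homotopy equivalence by Lemma \ref{lem fib}(1). Naturality of (\ref{eq boundary}), with $D=A$, now gives $\partial_q(1_A)=0$. By exactness, $k(q)$ has a right inverse.

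Thus $\Phi$ is faithful if it is full. It is then an isomorphism, being the identity on objects. The loop functor of $\C_\T$ is induced by $B\mapsto\ker d=\Omega B$. So $\Phi$ carries it to the functor $\Omega$ on $\T$, which is an equivalence by (T2).
\end{proof}

\subsection{$K\!K$-Theory}\label{subsec KK}

Let $\varphi_+,\varphi_-\colon A\to M(J)$ be $*$-homomorphisms to the multiplier algebra of $J$ whose difference takes values in $J$. We write $[\varphi_+,\varphi_-]\in\KK(A,J)$ for the class of the Kasparov module
\[
\left(J\oplus J^{\mathrm{op}},\ \varphi_+\oplus\varphi_-,\ \begin{pmatrix}0&1\\1&0\end{pmatrix}\right),
\]
where $\mathrm{op}$ reverses the grading. This module is degenerate if $\varphi_+=\varphi_-$, so $[\varphi,\varphi]=0$. If both maps take values in $J$, then the operator may be replaced by $0$, so $[\varphi_+,\varphi_-]=k(\varphi_+)-k(\varphi_-)$.

If $J$ is stable, every element of $\KK(A,J)$ has the form $[\varphi_+,\varphi_-]$. This is the usual normalization of a Kasparov module (cf.\ \cite[\S\S17.4, 17.6]{Blackadar}). One perturbs the operator to a self-adjoint contraction, and dilates it to a self-adjoint unitary by adding a module on which $A$ acts as zero. This unitary identifies the even and odd parts. After adding one more such module, both parts are isomorphic to $\ell^2(J)\cong J$ by the stabilization theorem.

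\begin{thm}[{cf.\ \cite[Theorem 2.29]{Uuye}}]\label{thm KK}
The $\KK$-equivalences and the Schochet fibrations make $\Csep$ a stable pointed category of fibrant objects, and $\Phi\colon\Ho{\C_\KK}\to\KK$ is an isomorphism of categories.
\end{thm}
\begin{proof}
By Proposition \ref{prop reduction}, we must show that $\Phi$ is full. Since $B\to B\otimes\cK$ is a weak equivalence, it suffices to lift classes $x=[\varphi_+,\varphi_-]\in\KK(A,J)$. Let
\[
R=\{(a,m)\in A\times M(J)\mid m-\varphi_-(a)\in J\},
\]
with projections $\pi\colon R\to A$ and $\mu\colon R\to M(J)$. The map $i(j)=(0,j)$ identifies $J$ with $\ker\pi$, so $R$ is separable, and $\pi$ has two sections $\sigma_\pm(a)=(a,\varphi_\pm(a))$. Put $y=[\mu,\varphi_-\pi]\in\KK(R,J)$. Restricting this cycle gives
\begin{equation}\label{eq y}
y\,k(\sigma_+)=x,\qquad y\,k(\sigma_-)=0,\qquad y\,k(i)=[\id_J,0]=1_J.
\end{equation}
We also have
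\begin{equation}\label{eq split}
k(i)\,y=[\id_R,\sigma_-\pi]=1_R-k(\sigma_-\pi).
\end{equation}
Indeed, regard the ideal $Z=\{\xi\in R^I\mid\xi(0)\in i(J)\}$ as a Hilbert $R^I$-module. Let $r\in R$ act on $Z\oplus Z^{\mathrm{op}}$ by left multiplication with the constant functions $r$ and $\sigma_-\pi(r)$. Their difference lies in $Z$, so it acts compactly. With the flip as operator, we get a Kasparov $(R,R^I)$-module. It represents $k(i)\,y$ at $0$ and $[\id_R,\sigma_-\pi]$ at $1$.

By (\ref{eq y}) and (\ref{eq split}), together with $\pi i=0$ and $\pi\sigma_-=\id_A$, the morphism $(k(i),k(\sigma_-))\colon J\oplus A\to R$ of $\KK$ is invertible, with inverse $(y,k(\pi))$. Up to the corner embedding $c\colon R\to M_2(R)$, it is induced by the $*$-homomorphism
\[
w\colon J\times A\to M_2(R),\qquad w(j,a)=\begin{pmatrix}i(j)&0\\0&\sigma_-(a)\end{pmatrix},
\]
because the two corner embeddings are homotopic by a rotation. Hence $w$ is a weak equivalence and $y=k(\pr_J)\,k(w)^{-1}k(c)$. Therefore
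\[
x=k(\pr_J)\,k(w)^{-1}\,k(c\sigma_+)
\]
lies in the image of $\Phi$.
\end{proof}

\subsection{$E$-Theory}\label{subsec E}

We take Higson's $E$-theory \cite{Higson90} in its standard form, due to Connes and Higson \cite{CH}. Put $SA=\Omega A\otimes\cK$. Then $\E(A,B)$ is the set $[[SA,SB]]$ of homotopy classes of asymptotic morphisms. An asymptotic morphism $\varphi=(\varphi_t)_{t\ge1}$ from $X$ to $Y$ has a class $[\varphi]\in\E(X,Y)$, represented by $S\varphi$.

Besides (T1)--(T3), we use excision and two standard forms of Bott periodicity (cf.\ \cite[\S25.5]{Blackadar}, \cite{GHT}; for (E3), cf.\ \cite[\S4]{Cuntz84}).
\begin{itemize}
\item[(E1)] For every surjection $p$, the inclusion $\ker p\to Fp$ is an $\E$-equivalence.
\item[(E2)] The map $[[SA,SB]]\to\E(SA,SB)$, $\varphi\mapsto[\varphi]$, is bijective.
\item[(E3)] Let $0\to\cK\to\cT_0\to C_0(0,1)\to0$ be the reduced Toeplitz extension. Then $A\otimes\cT_0\cong0$ in $\E$ for all $A$.
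\end{itemize}

\begin{defn}\label{defn graph}
The {\em graph} of an asymptotic morphism $\varphi$ from $X$ to $Y$ is the \cast-algebra
\[
G=\{(x,\xi)\in X\times C_b([1,\infty),Y)\mid\lim_{t\to\infty}\|\xi(t)-\varphi_t(x)\|=0\},
\]
with the $*$-homomorphisms $\pi(x,\xi)=x$ and $\varepsilon_t(x,\xi)=\xi(t)$.
\end{defn}

The map $\pi$ is surjective, and its kernel $C_0([1,\infty),Y)$ is separable and contractible. In particular, $G$ is separable.

\begin{thm}[{cf.\ \cite[\S2.5]{Uuye}}]\label{thm E}
The $\E$-equivalences and the Schochet fibrations make $\Csep$ a stable pointed category of fibrant objects, and $\Phi\colon\Ho{\C_\E}\to\E$ is an isomorphism of categories.
\end{thm}
\begin{proof}
Again we must show that $\Phi$ is full. Let $\varphi$ be an asymptotic morphism with graph $G$. By (E1) and (\ref{eq cone}), the map $\pi$ is a weak equivalence. The family $(\varphi_t\pi)$ is asymptotically equal to $(\varepsilon_t)$, which is homotopic to the constant family $\varepsilon_1$ through $(\varepsilon_{1+r(t-1)})$, $r\in I$. Hence
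\[
[\varphi]=k(\varepsilon_1)\,k(\pi)^{-1}.
\]
By (E2), it follows that $\Phi$ is full on the objects of the form $SA$.

Every object of $\Ho{\C_\E}$ is isomorphic to one of these. Indeed, let $p\colon A\otimes\cT_0\to\Omega A$ be the quotient map, whose kernel is $A\otimes\cK$, and consider
\[
A\longrightarrow A\otimes\cK\longrightarrow Fp\longleftarrow\Omega^2A\longrightarrow S\Omega A.
\]
The outer two maps are weak equivalences by (T1), the second by (E1), and the third by (T3) and (E3).
\end{proof}

\begin{cor}
The categories $\KK$ and $\E$ are triangulated, with shift $\Omega^{-1}$. The distinguished triangles are those isomorphic to the fibre sequences $\Omega B\to\ker p\to P\to B$ of Schochet fibrations $p\colon P\to B$.
\end{cor}
\begin{proof}
The fibre sequences triangulate the homotopy category of any stable pointed category of fibrant objects; this is the dual of \cite[Theorem A.12]{Schwede}. Apply this to Theorems \ref{thm KK} and \ref{thm E}.
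\end{proof}

\begin{rem}
The proof of (FW1) in Proposition \ref{prop reduction} uses only that $\ker p\to Fp$ is a $\T$-equivalence for each fibration $p$, and the homotopy category does not depend on the fibrations. So we also recover the variants noted in \cite{Uuye}. For $\E$, one may take all surjections as fibrations, by (E1). For $\KK$, one may take the semi-split surjections, by \cite[Theorem 19.5.5]{Blackadar}.
\end{rem}

\appendix
\section{$E$-Equivalences and Homology Theories}\label{app}

We recall the definition used in \cite[\S2.5]{Uuye}. The suspension-stable homotopy category has objects $(A,n)$, with $A$ separable and $n\in\mathbb Z$, and morphism sets $\colim_j[\Omega^{n+j}A,\Omega^{m+j}B]$. Its distinguished triangles are, up to isomorphism, the sequences $(\Omega B,n)\to(Ff,n)\to(A,n)\to(B,n)$. Given a homological functor $\cH$ from this category to abelian groups, call $f$ an {\em $\cH$-equivalence} if every $\cH(-,n)$ inverts it. By exactness, this happens if and only if $Ff$ is {\em acyclic}, that is, $\cH(Ff,n)=0$ for all $n$.

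The functor $\cH$ is a {\em \cast-invariant homology theory} if the corner embeddings in (T1) and the inclusions in (E1) are $\cH$-equivalences. The weak equivalences for $E$-theory in \cite{Uuye} are the maps satisfying the second condition below.

\begin{prop}
A morphism $f$ of $\Csep$ is an $\E$-equivalence if and only if it is an $\cH$-equivalence for every \cast-invariant homology theory $\cH$.
\end{prop}
\begin{proof}
For each $D$, the functor $(A,n)\mapsto\colim_j\E(\Omega^jD,\Omega^{n+j}A)$ is a \cast-invariant homology theory by (T1), (T3) and (E1). By (T2), its value at $(A,0)$ is $\E(D,A)$. This proves the ``if'' part.

Conversely, let $f$ be an $\E$-equivalence, let $\cH$ be a \cast-invariant homology theory and put $X=S(Ff)$. By (\ref{eq cone}), we have $[[X,X]]=\E(Ff,Ff)=0$. So there is an asymptotic morphism $\varphi$ from $X$ to $X^I$ with $\varphi_t(x)(0)\to x$ and $\varphi_t(x)(1)\to0$ as $t\to\infty$. Let $G$ be its graph.

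The $*$-homomorphisms $\ev_r\varepsilon_t\colon G\to X$ depend pointwise continuously on $(r,t)$. As $t\to\infty$, they converge pointwise to $\pi$ for $r=0$ and to $0$ for $r=1$. Hence
\[
\pi\simeq\ev_0\varepsilon_1\simeq\ev_1\varepsilon_1\simeq0.
\]
But $\pi$ is a surjection with contractible kernel, so it is an $\cH$-equivalence. Therefore $X$ is acyclic. Since $\cH(X,n)\cong\cH(Ff,n+1)$, so is $Ff$, and $f$ is an $\cH$-equivalence.
\end{proof}

\begin{thebibliography}{BEL21}

\bibitem[AG97]{AG} K.~K.~S. Andersen and J.~Grodal, \emph{A Baues fibration category structure on Banach and $C^*$-algebras}, preprint, 1997.

\bibitem[Bla98]{Blackadar} B.~Blackadar, \emph{$K$-theory for operator algebras}, 2nd ed., MSRI Publications 5, Cambridge University Press, 1998.

\bibitem[Bro73]{Brown} K.~S. Brown, \emph{Abstract homotopy theory and generalized sheaf cohomology}, Trans. Amer. Math. Soc. \textbf{186} (1973), 419--458.

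\bibitem[Bun23]{Bunke} U.~Bunke, \emph{$KK$- and $E$-theory via homotopy theory}, arXiv:2304.12607.

\bibitem[BD26]{BD} U.~Bunke and B.~D\"unzinger, \emph{Products in $KK$- and $E$-theory}, arXiv:2609.04795.

\bibitem[BEL21]{BEL} U.~Bunke, A.~Engel and M.~Land, \emph{A stable $\infty$-category for equivariant $KK$-theory}, arXiv:2102.13372.

\bibitem[COS13]{COS} A.~Canonaco, D.~Orlov and P.~Stellari, \emph{Does full imply faithful?}, J. Noncommut. Geom. \textbf{7} (2013), 357--371.

\bibitem[Cis10]{Cisinski} D.-C. Cisinski, \emph{Cat\'egories d\'erivables}, Bull. Soc. Math. France \textbf{138} (2010), 317--393.

\bibitem[CH90]{CH} A.~Connes and N.~Higson, \emph{D\'eformations, morphismes asymptotiques et $K$-th\'eorie bivariante}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{311} (1990), 101--106.

\bibitem[Cun83]{Cuntz83} J.~Cuntz, \emph{Generalized homomorphisms between $C^*$-algebras and $KK$-theory}, Lecture Notes in Math. 1031, Springer, 1983, 31--45.

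\bibitem[Cun84]{Cuntz84} J.~Cuntz, \emph{$K$-theory and $C^*$-algebras}, Lecture Notes in Math. 1046, Springer, 1984, 55--79.

\bibitem[Cun87]{Cuntz87} J.~Cuntz, \emph{A new look at $KK$-theory}, $K$-Theory \textbf{1} (1987), 31--51.

\bibitem[Dad94]{Dadarlat} M.~D\u{a}d\u{a}rlat, \emph{A note on asymptotic homomorphisms}, $K$-Theory \textbf{8} (1994), 465--482.

\bibitem[DJ25]{DJ} A.~Datta and M.~Joachim, \emph{Equivariant $KK$-theory and model categories}, arXiv:2506.16238.

\bibitem[Dol63]{Dold} A.~Dold, \emph{Partitions of unity in the theory of fibrations}, Ann. of Math. \textbf{78} (1963), 223--255.

\bibitem[ER24]{ERC} E.~Ellis and E.~Rodr\'iguez Cirone, \emph{Homotopy structures realizing algebraic $kk$-theory}, arXiv:2412.19936.

\bibitem[GHT00]{GHT} E.~Guentner, N.~Higson and J.~Trout, \emph{Equivariant $E$-theory for $C^*$-algebras}, Mem. Amer. Math. Soc. \textbf{148} (2000), no.~703.

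\bibitem[Hig87]{Higson87} N.~Higson, \emph{A characterization of $KK$-theory}, Pacific J. Math. \textbf{126} (1987), 253--276.

\bibitem[Hig90]{Higson90} N.~Higson, \emph{Categories of fractions and excision in $KK$-theory}, J. Pure Appl. Algebra \textbf{65} (1990), 119--138.

\bibitem[JJ07]{JJ} M.~Joachim and M.~W. Johnson, \emph{Realizing Kasparov's $KK$-theory groups as the homotopy classes of maps of a Quillen model category}, arXiv:0705.1971.

\bibitem[LN18]{LN} M.~Land and T.~Nikolaus, \emph{On the relation between $K$- and $L$-theory of $C^*$-algebras}, Math. Ann. \textbf{371} (2018), 517--563.

\bibitem[Ric89]{Rickard} J.~Rickard, \emph{Derived categories and stable equivalence}, J. Pure Appl. Algebra \textbf{61} (1989), 303--317.

\bibitem[Sch84]{Schochet} C.~Schochet, \emph{Topological methods for $C^*$-algebras. III. Axiomatic homology}, Pacific J. Math. \textbf{114} (1984), 399--445.

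\bibitem[Sch13]{Schwede} S.~Schwede, \emph{The $p$-order of topological triangulated categories}, J. Topol. \textbf{6} (2013), 868--914.

\bibitem[Tho03]{Thom} A.~Thom, \emph{Connective $E$-theory and bivariant homology for $C^*$-algebras}, Ph.D. thesis, Universit\"at M\"unster, 2003.

\bibitem[Uuy13]{Uuye} O.~Uuye, \emph{Homotopical algebra for $C^*$-algebras}, J. Noncommut. Geom. \textbf{7} (2013), 981--1006; arXiv:1011.2926.

\end{thebibliography}

\end{document}
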